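\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[textwidth=15cm,hcentering]{geometry}
\usepackage[colorlinks]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cat}{\mathbf}
\newcommand{\oper}{\mathscr}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\Mod}{\cat{Mod}}
\newcommand{\Alg}{\cat{Alg}}
\newcommand{\Sp}{\cat{Sp}}
\newcommand{\HC}[1]{\mathrm{HH}_{\oper{E}_{#1}}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
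\newcommand{\m}{\mathfrak{m}}

\title{Higher Hochschild cohomology of the Lubin-Tate spectrum via bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if an $\oper{E}_d$-algebra is equivalent to its ordinary Hochschild cohomology by evaluation at the unit, then the same holds for its $\oper{E}_d$-Hochschild cohomology. We then verify the hypothesis for the Lubin-Tate spectrum by an argument with idempotents. This gives a short proof of Horel's computation of the higher Hochschild cohomology of that spectrum, without factorization homology or spectral sequences.
\end{abstract}

\maketitle

\tableofcontents

The subject of this note is the higher Hochschild cohomology of Morava $E$-theory. If $A$ is an $\oper{E}_d$-algebra in spectra and $M$ is an operadic module over it, one sets
\[\HC{d}(A,M)=\Hom_{\Mod_A^{\oper{E}_d}}(A,M),\qquad \HC{d}(A)=\HC{d}(A,A).\]
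For $d=1$, operadic modules are bimodules and this is topological Hochschild cohomology. For every $d$, evaluation at the unit of $A$ defines a map $\HC{d}(A,M)\to M$.

Let $E_n$ be the Lubin-Tate spectrum of height $n$ at a prime $p$ and let $K_n$ be the associated $2$-periodic Morava $K$-theory. Our goal is the main theorem of Horel's paper \cite{horel}.

\begin{theo*}{(\ref{main})}
Let $p$ be any prime and $n,d\geq 1$. Give the spectrum $E_n$ any $\oper{E}_d$-structure which induces the standard product on homotopy groups, or the standard product on $K_n$-homology. Then the evaluation map
\[\HC{d}(E_n)\to E_n\]
is an equivalence.
\end{theo*}

Both forms of the hypothesis appear in \cite{horel}, so we treat both. The first one allows structures that differ from the standard one even in the homotopy category, as one sees from \cite{lueckepeterson}.

Horel identifies operadic modules with modules over the factorization homology $\int_{S^{d-1}\times\mathbb{R}}A$. He then computes the $K_n$-homology of this algebra by a spectral sequence that starts from Pirashvili's higher Hochschild homology. Our observation is that none of this has to be computed, because the case $d=1$ formally implies all the others. In the second section we prove the following.

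\begin{theo*}{(\ref{reduction})}
Let $A$ be any $\oper{E}_d$-algebra in spectra and $M$ an operadic module over it. If $\HC{1}(A,M)\to M$ is an equivalence, then so is $\HC{d}(A,M)\to M$.
\end{theo*}

The idea is to view the pair $(A,M)$ as a single $\oper{E}_d$-algebra, and hence as an $\oper{E}_{d-1}$-algebra in associative algebras. The bar resolution then expresses the evaluation map as a limit of the maps $\HC{1}(A^{\otimes k},M)\to M$. These are equivalences by induction on $k$.

The third section deals with $d=1$. There the point is that the ideal of the diagonal in $(K_n)_*(E_n\otimes E_n)$ is generated by a sequence of idempotents. It is therefore projective, and it has no nonzero map to a module that it annihilates.

Apart from standard facts about algebras over operads and the construction of $E_n$ and $K_n$, the proof has two inputs: Dunn's additivity theorem and the classical computation of $(K_n)_*E_n$. No uniqueness theorem for multiplications on $E_n$ is used, and the prime $2$ needs no separate treatment.

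\subsection*{Related work}

Besides the theorem above, \cite{horel} contains a spectral sequence for factorization homology and an \'etale base change theorem. We neither use nor reprove them. The seventh section of that paper also indicates an induction on $d$ by excision, and relates the question to Francis's cofiber sequence for the cotangent complex \cite{francis}. Both of these routes go through factorization homology. For the standard multiplication, the case $d=1$ is closely related to results of Angeltveit \cite{angeltveit} and Rognes \cite{rognes}.

The work closest to ours in method is Ramzi's \cite{ramzi}. He exploits the same idempotents, under the name of ind-separability, to prove that the standard homotopy ring structure on $E_n$ has a unique $\oper{E}_d$-refinement, and he passes from $d=1$ to larger $d$ by a formal argument. Dunn additivity is used for a similar passage in Lurie's proof of \'etale rigidity \cite[Section 7.5.4]{lurie} and in \cite{li}. Lemma \ref{powers} is a relative form of the standard description of mapping spaces of algebras that underlies such arguments. Lemma \ref{complete} is a special case of a known convergence theorem, see \cite[Section 7]{barthel}. What we have not found in the literature is Theorem \ref{reduction}, or the use of a Sylow subgroup in Proposition \ref{etale} to handle nonstandard products.

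\section*{Conventions}

We work with $\infty$-categories, so that all constructions are derived. For the comparison with the model categories of symmetric spectra used in \cite{horel}, see \cite{pavlov}. We write $\Sp$ for the category of spectra, $\Sph$ for the sphere spectrum, $\Map$ for mapping spaces and $\Hom$ for mapping spectra. Operads are operads in spaces with one color. An associative algebra is an $\oper{E}_1$-algebra, and we write $A^e=A\otimes A\op$.

\section{Recollection on operads and modules}

Let $\Sp[\epsilon]$ be the symmetric monoidal category of $\mathbb{N}$-graded spectra modulo those concentrated in weights at least $2$. Its objects are pairs of spectra, its unit is $(\Sph,0)$, and
\[(U,M)\otimes(V,N)=(U\otimes V,\;U\otimes N\oplus M\otimes V).\]
For an operad $\oper{O}$, an $\oper{O}$-algebra structure on $(A,M)$ consists of coherent maps
\[\oper{O}(k)_+\otimes A^{\otimes k}\to A,\qquad \oper{O}(k+1)_+\otimes A^{\otimes k}\otimes M\to M.\]
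This is exactly an $\oper{O}$-algebra $A$ together with an operadic $A$-module $M$ in the sense of \cite[Definition 1.1]{berger}. A map $(B,N)\to(A,M)$ is a map of algebras $f:B\to A$ together with a map of $B$-modules $N\to f^*M$. Fixing $f$, we get
\begin{equation}\label{pairs}
\Map_{\Alg_{\oper{O}}(\Sp[\epsilon])_{/(A,0)}}\big((B,N),(A,M)\big)\simeq\Omega^\infty\Hom_{\Mod_B^{\oper{O}}}(N,f^*M).
\end{equation}

The pair $(\Sph,\Sph)$ is a commutative algebra, and $(A,A)=(A,0)\otimes(\Sph,\Sph)$ is the algebra $A$ acting on itself. The unit of $A$ gives a map $(\Sph,\Sph)\to(A,A)$. Since $\oper{E}_d(1)$ is contractible, an operadic $\oper{E}_d$-module over $\Sph$ is just a spectrum.

\begin{defi}
The \emph{evaluation map} $\HC{d}(A,M)\to\HC{d}(\Sph,M)\simeq M$ is restriction along $(\Sph,\Sph)\to(A,A)$.
\end{defi}

Restricting the pair $(A,M)$ along $\oper{E}_1\to\oper{E}_d$, we obtain an associative algebra and a bimodule, so $\HC{1}(A,M)$ is defined as well. Its evaluation map is obtained by applying $\Hom_{A^e}(-,M)$ to the multiplication $A^e\to A$.

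We will use additivity in the following form.

\begin{theo}[{\cite{dunn}, \cite[Theorem 5.1.2.2]{lurie}}]\label{dunn}
For $d\geq 2$ and any symmetric monoidal category $\cat{C}$, there is a natural equivalence
\[\Alg_{\oper{E}_d}(\cat{C})\simeq\Alg_{\oper{E}_{d-1}}(\Alg_{\oper{E}_1}(\cat{C}))\]
compatible with the forgetful functors to $\Alg_{\oper{E}_1}(\cat{C})$. Here the tensor product of associative algebras is computed in $\cat{C}$.
\end{theo}

\section{Reduction to ordinary Hochschild cohomology}

Let $Z$ be an $\oper{O}$-algebra in a symmetric monoidal category $\cat{D}$ and let $V$ be an object of $\cat{D}_{/Z}$. For an operation $\mu\in\oper{O}(k)$, we denote by $V^{\otimes\mu}$ the object
\[V^{\otimes k}\to Z^{\otimes k}\xrightarrow{\mu}Z\]
of $\cat{D}_{/Z}$.

\begin{lemm}\label{powers}
Let $X\to X'\to Z\leftarrow Y$ be maps of $\oper{O}$-algebras in $\cat{D}$. Assume that $\Map_{\cat{D}_{/Z}}(-,Y)$ sends $X^{\otimes\mu}\to (X')^{\otimes\mu}$ to an equivalence for every $k\geq 0$ and every $\mu\in\oper{O}(k)$. Then
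\[\Map_{\Alg_{\oper{O}}(\cat{D})_{/Z}}(X',Y)\to\Map_{\Alg_{\oper{O}}(\cat{D})_{/Z}}(X,Y)\]
is an equivalence.
\end{lemm}

\begin{proof}
Replace $\cat{D}$ by a small full symmetric monoidal subcategory containing the four algebras, and then by presheaves on that subcategory with the Day convolution \cite[Section 4.8.1]{lurie}. This changes none of the mapping spaces in the statement. We may therefore assume that $\cat{D}$ has colimits and that the tensor product preserves them in each variable. The free $\oper{O}$-algebra on $V$ is then
\[TV=\coprod_{m\geq 0}(\oper{O}(m)\times V^{\otimes m})_{h\Sigma_m}\]
by \cite[Section 3.1.3]{lurie}. If $V$ lies over $Z$, so does $TV$, by means of $TV\to TZ\to Z$.

Call a map $V\to V'$ in $\cat{D}_{/Z}$ \emph{good} if $\Map_{\cat{D}_{/Z}}(-,Y)$ sends $V^{\otimes\mu}\to (V')^{\otimes\mu}$ to an equivalence for every operation $\mu$. Expanding the formula for $T$ shows that $(TV)^{\otimes\mu}$ is, naturally in $V$, a colimit in $\cat{D}_{/Z}$ of the objects $V^{\otimes\nu}$, where $\nu=\mu\circ(\mu_1,\ldots,\mu_k)$ is a composite operation. Hence $T$ preserves good maps. Since $X\to X'$ is good, so is $T^sX\to T^sX'$ for all $s\geq 0$.

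Every algebra $X$ is naturally the realization of its bar resolution $T^{\bullet+1}X$ by free algebras \cite[Section 4.7.2]{lurie}. The map in the statement is thus the totalization of a map of cosimplicial spaces which in degree $s$ is
\[\Map_{\cat{D}_{/Z}}(T^sX',Y)\to\Map_{\cat{D}_{/Z}}(T^sX,Y).\]
This is an equivalence by the definition of a good map, applied to the identity operation.
\end{proof}

\begin{lemm}\label{tensor}
Let $B$ and $C$ be associative algebras in $\Sp$ and $M$ a bimodule over $B\otimes C$. If $\HC{1}(B,M)\to M$ and $\HC{1}(C,M)\to M$ are equivalences, then so is $\HC{1}(B\otimes C,M)\to M$.
\end{lemm}

\begin{proof}
The evaluation map $\Hom_{C^e}(C,M)\to M$ is $B^e$-linear, and the map in question is the composite
\[\Hom_{B^e\otimes C^e}(B\otimes C,M)\simeq\Hom_{B^e}(B,\Hom_{C^e}(C,M))\xrightarrow{\simeq}\Hom_{B^e}(B,M)\xrightarrow{\simeq}M.\qedhere\]
\end{proof}

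\begin{theo}\label{reduction}
Let $d\geq 1$, let $A$ be an $\oper{E}_d$-algebra in $\Sp$ and let $M$ be an operadic module over $A$. If $\HC{1}(A,M)\to M$ is an equivalence, then so is $\HC{d}(A,M)\to M$.
\end{theo}

\begin{proof}
We may assume $d\geq 2$. The hypothesis holds for all shifts of $M$, so it is enough to prove that the map is an equivalence on $\Omega^\infty$. Consider the $\oper{E}_d$-algebras
\[X=(\Sph,\Sph),\qquad X'=(A,A),\qquad Y=(A,M),\qquad Z=(A,0)\]
in $\Sp[\epsilon]$, with the evident maps $X\to X'\to Z\leftarrow Y$. By \ref{dunn}, they are $\oper{E}_{d-1}$-algebras in $\cat{D}=\Alg_{\oper{E}_1}(\Sp[\epsilon])$. By \eqref{pairs}, what we want is the conclusion of \ref{powers} for $\oper{O}=\oper{E}_{d-1}$. It remains to check the hypothesis of that lemma.

An operation $\mu\in\oper{E}_{d-1}(k)$ gives a map of associative algebras $\mu:A^{\otimes k}\to A$. Its restriction to any one tensor factor is the action of a unary operation, obtained by inserting the nullary operation in the other inputs of $\mu$. As $\oper{E}_{d-1}(1)$ is contractible, this restriction is homotopic to the identity as a map of associative algebras. So $\mu^*M$ restricts to the bimodule $M$ on each factor. By \ref{tensor} and induction on $k$, the evaluation map
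\begin{equation}\label{kfold}
\HC{1}(A^{\otimes k},\mu^*M)\to M
\end{equation}
is an equivalence.

Now in $\cat{D}$ we have
\[X^{\otimes k}=(\Sph,\Sph^{\oplus k}),\qquad (X')^{\otimes k}=(A^{\otimes k},0)\otimes X^{\otimes k}=\big(A^{\otimes k},(A^{\otimes k})^{\oplus k}\big),\]
where the last bimodule is a sum of $k$ copies of $A^{\otimes k}$ acting on itself. By \eqref{pairs} for the operad $\oper{E}_1$, the functor $\Map_{\cat{D}_{/Z}}(-,Y)$ sends $X^{\otimes\mu}\to(X')^{\otimes\mu}$ to the product of $k$ copies of $\Omega^\infty$ of \eqref{kfold}. This is an equivalence.
\end{proof}

\section{Computations}

Fix $p$ and $n$, and put $q=p^n$, $E=E_n$ and $K=K_n$. Thus
\[E_*=\mathbb{W}(\F_q)[[u_1,\ldots,u_{n-1}]][u^{\pm1}],\qquad \m=(p,u_1,\ldots,u_{n-1}),\qquad K_*=E_*/\m=\F_q[u^{\pm1}],\]
with $|u|=2$. Let $G$ be the extended Morava stabilizer group. We use the following standard facts.

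\begin{enumerate}
\item[(a)] The spectrum $E$ is $K$-local and has a standard commutative ring structure, on which $G$ acts \cite{goerss}. The $E_*$-module $E_*E$ is flat \cite{hovey}.
\item[(b)] The iterated cofiber $K=E/(p,u_1,\ldots,u_{n-1})$ is an associative $E$-algebra \cite[Corollary 3.7]{angeltveit}. Since the sequence is regular, $K_*X=E_*X/\m$ whenever $E_*X$ is flat.
\item[(c)] The maps $E\otimes E\xrightarrow{1\otimes g}E\otimes E\to E$, for $g\in G$, induce an isomorphism of $K_*$-algebras $K_*E\cong C(G,K_*)$ with the ring of locally constant functions on $G$ \cite[Corollary 4.10]{hovey}.
\end{enumerate}

The letter $E$ always refers to the standard ring structure, which serves only to provide coefficients. Other ring structures on the same spectrum are denoted by $A$.

By (c), the Hurewicz map $h:E_*\to K_*E$ sends $a$ to the function $g\mapsto g(a)\bmod\m$. In particular $h(\m)=0$. The action of $\gamma\in G$ on the left factor of $E\otimes E$ induces on $K_*E=E_*E/\m$ the action
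\[(\gamma\phi)(g)=\gamma\big(\phi(\gamma^{-1}g)\big).\]
Let $P\subset G$ be the kernel of the action on $K_*$, that is, the group of strict automorphisms of the formal group. It is an open normal pro-$p$ subgroup, and it acts on $C(G,K_*)$ by left translation. We choose a basis of neighborhoods of the identity consisting of open normal subgroups $P=P_0\supset P_1\supset\cdots$ of $P$.

\subsection*{The ring $K_0A$}

Let $A$ be an associative algebra whose underlying spectrum is $E$. Then $E_*A$ is an $E_*$-algebra on which $G$ acts by ring automorphisms through the left factor, and $K_*A=E_*A/\m$ is a quotient ring of it. Hence $K_*A=B[u^{\pm1}]$, where $B=K_0A$ is an $\F_q$-algebra on which $P$ acts by algebra automorphisms. As a representation of $P$, we have $B=C(G,\F_q)$ whatever the product of $A$ is.

\begin{prop}\label{etale}
Assume that $A$ induces the standard product on $\pi_*A$ or on $K_*A$. Then $B$ is the union of an increasing sequence of finite \'etale $\F_q$-algebras. In particular it is commutative.
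\end{prop}

\begin{proof}
The subalgebras $B_i=B^{P_i}=C(P_i\backslash G,\F_q)$ are finite and their union is $B$. If the product on $K_*A$ is standard, each of them is a product of copies of $\F_q$ and we are done.

Assume instead that the product on $\pi_*A$ is standard. The elements $u^{-j}h(a)$, for $a\in\pi_{2j}A$, are functions on the finite set $G/P$. They are closed under pointwise multiplication, include $1$, and separate points by the definition of $P$. They therefore span $B_0$. Since $h$ is also multiplicative for the product of $A$, and $K_*$ is central, the product on $B_0$ is the pointwise one. So $B_0$ has no nonzero nilpotent element.

Suppose that some $B_i$ has a nonzero nilpotent element $x$. Then $1+x$ is a nontrivial unit whose order is a power of $p$. Let $Q=P/P_i$, and choose a Sylow $p$-subgroup of the finite group $B_i^\times\rtimes Q$ that contains $Q$. Its intersection with $B_i^\times$ is a Sylow $p$-subgroup of $B_i^\times$, hence a nontrivial $p$-group, and it is stable under $Q$. Counting modulo $p$, the $p$-group $Q$ fixes an element $y\neq 1$ of it. Then $y-1$ is a nonzero nilpotent element of $B_i^Q=B_0$, a contradiction.

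By Wedderburn's theorems, a finite ring without nonzero nilpotent elements is a product of finite fields. Thus each $B_i$ is \'etale over $\F_q$.
\end{proof}

\subsection*{Case of $\oper{E}_1$-algebras}

We first record that $E$ can be recovered from $K$-modules.

\begin{lemm}\label{complete}
The map of spectra $E\to\Tot(K^{\otimes\bullet+1}\otimes E)$ is an equivalence.
\end{lemm}

\begin{proof}
The fiber $C$ is $K$-local, and it is an $E$-module through the last factor. Since $K$ is a finite $E$-module, $C\otimes_EK$ is the fiber of $K\to\Tot(K^{\otimes\bullet+1}\otimes K)$. This fiber is zero, because the multiplication of $K$ provides an extra codegeneracy.

For any $E$-module $N$, an element $x\in\m$ acts on $K_*N$ through $h(x)=0$, so $K_*N\to K_*(N/x)$ is injective. Applying this to $p,u_1,\ldots,u_{n-1}$ in turn, we see that $K_*C$ injects into $K_*(C\otimes_EK)=0$. Being both $K$-local and $K$-acyclic, $C$ is zero.
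\end{proof}

\begin{prop}\label{ordinary}
Under the hypothesis of \ref{etale}, the map $\HC{1}(A)\to A$ is an equivalence.
\end{prop}

\begin{proof}
Let $I$ be the fiber of the multiplication $A^e\to A$. We must show that $\Hom_{A^e}(I,A)=0$. The map $A\to\Tot(K^{\otimes\bullet+1}\otimes A)$ is a map of $A^e$-modules, and it is an equivalence by \ref{complete}. So it suffices to prove that $\Hom_{A^e}(I,V\otimes A)=0$ for every left $K$-module $V$. Put $R=K\otimes A^e$, so that
\[\Hom_{A^e}(I,V\otimes A)\simeq\Hom_R(K\otimes I,V\otimes A).\]

By flatness, $E_*(A^e)=E_*A\otimes_{E_*}(E_*A)\op$, and this is again flat. By (b) and the commutativity of $B$, the ring $\pi_*R$ is $(B\otimes_{\F_q}B)[u^{\pm1}]$. The map $R\to K\otimes A$ induces the multiplication of $B$, which is surjective. Hence
\[\pi_*(K\otimes I)=J[u^{\pm1}],\qquad J=\ker(B\otimes_{\F_q}B\to B).\]
Write $B=\bigcup_iB_i$ as in \ref{etale}. The ring $B_i\otimes_{\F_q}B_i$ is a finite product of fields, so the kernel of its multiplication map to $B_i$ is generated by an idempotent $e_i$. These kernels increase and their union is $J$. Setting $e_{-1}=0$, we find
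\[J=\bigoplus_{i\geq 0}(e_i-e_{i-1})(B\otimes_{\F_q}B).\]
Thus $\pi_*(K\otimes I)$ is a projective $\pi_*R$-module, and
\[\pi_*\Hom_R(K\otimes I,V\otimes A)\cong\mathrm{Hom}_{\pi_*R}\big(J[u^{\pm1}],\pi_*(V\otimes A)\big).\]
Since $K_*$ is a graded field, $V$ is a sum of shifts of $K$. So $\pi_*(V\otimes A)$ is a sum of shifts of $B[u^{\pm1}]$, and every $e_i$ annihilates it. Any homomorphism $f$ on the right hand side then satisfies $f(e_i)=e_if(e_i)=0$. The $e_i$ generate $J$, so $f=0$.
\end{proof}

\subsection*{The main theorem}

\begin{theo}\label{main}
Let $d\geq 1$ and let $A$ be an $\oper{E}_d$-algebra whose underlying spectrum is $E_n$. Assume that $A$ induces the standard product on homotopy groups or on $K_n$-homology. Then the evaluation map $\HC{d}(A)\to A$ is an equivalence.
\end{theo}

\begin{proof}
Apply \ref{ordinary} to the underlying associative algebra of $A$, and then \ref{reduction} with $M=A$.
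\end{proof}

Horel also proves a version of this theorem for $\widehat{E}(n)$, the $K(n)$-localization of the Johnson-Wilson spectrum. Our argument gives it with no hypothesis on the product.

\begin{prop}
For every $\oper{E}_d$-structure on the spectrum $\widehat{E}(n)$, the evaluation map $\HC{d}(\widehat{E}(n))\to\widehat{E}(n)$ is an equivalence.
\end{prop}

\begin{proof}
The spectrum $E$ is a finite sum of shifts of $\widehat{E}(n)$. Hence $E_*\widehat{E}(n)$ is flat and \ref{complete} holds for $\widehat{E}(n)$. As a representation of $P$, the algebra $B=K_0\widehat{E}(n)$ is $C(P,\F_q)$, see \cite[Section 6.2]{ravenel}. So the subalgebras $B_i=B^{P_i}$ are finite with union $B$, and $B_0=\F_q$ whatever the product is. The last two paragraphs of the proof of \ref{etale} show that each $B_i$ is \'etale. The proof of \ref{ordinary} now applies without change, and we conclude by \ref{reduction}.
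\end{proof}

\end{document}
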